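\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{\mathsf L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Failure of asymptotic symmetry at an isolated singularity of the fractional Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<s<1$, Caffarelli, Jin, Sire and Xiong proved that a solution of $(-\Delta)^su=u^{(n+2s)/(n-2s)}$ in a punctured ball which is nonnegative on $\R^n$ is asymptotically radial and is $O(|X|^{-(n-2s)/2})$. We show that both conclusions are false for every non-integer $s\in(1,n/2)$. For $0<s<1$ and $n\ge2$ they are false once an arbitrarily small negative part is allowed outside the ball. The solutions consist of infinitely many bubbles on shrinking regular polygons. An inequality for theta functions supplies a positive balanced configuration for every real order.
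\end{abstract}

\section{Introduction}

Let $n\ge2$, $0<s<n/2$, and let $B_r$ be the ball of radius $r$ about $0\in\R^n$. We study
\begin{equation}\label{pde}
(-\Delta)^su=u^{\frac{n+2s}{n-2s}}\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
For non-integer $s$, the equation is understood in distributions, for $u$ in the class $\mathcal L_s$ of functions with $\int_{\R^n}|u|(1+|X|)^{-n-2s}\dd X<\infty$. When $s=1$, Caffarelli, Gidas and Spruck \cite{CGS} proved that every positive solution satisfies
\begin{equation}\label{cgs}
u(X)=O\bigl(|X|^{-\frac{n-2s}2}\bigr),\qquad u(X)=\bar u(|X|)\bigl(1+O(|X|)\bigr)\qquad(X\to0),
\end{equation}
where $\bar u$ is the spherical mean. Caffarelli, Jin, Sire and Xiong \cite{CJSX} obtained \eqref{cgs} for $0<s<1$, for solutions that are nonnegative on all of $\R^n$.

For $s>1$, Jin and Xiong \cite{JX} proved \eqref{cgs} for positive solutions $u\in C(B_1\setminus\{0\})\cap L^{(n+2s)/(n-2s)}(B_1)$ of
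\begin{equation}\label{int}
u(X)=\int_{B_1}\frac{u(Y)^{\frac{n+2s}{n-2s}}}{|X-Y|^{n-2s}}\dd Y+h(X),\qquad 0<h\in C^1(B_1);
\end{equation}
see \cite{DY} for larger singular sets. If the differential equation holds on $\R^n$ or $\R^n\setminus\{0\}$, nonnegative solutions are superharmonic in all lower orders \cite{AGHW,CDQ}. In a ball, the sign of $h$ is an extra hypothesis. For the local operator $\Delta^2$, Wei, Yang and Yang \cite{WYY} and Huang, Li and Pu \cite{HLP} recently constructed positive singular solutions that are not superharmonic.

In the nonlocal range this leaves two questions. Does the theorem of \cite{CJSX} extend to non-integer $s>1$, where positivity on $\R^n$ also constrains the exterior values that enter the equation? And for $s<1$, is positivity in the ball enough, as it is for $s=1$? The linear theory gives reasons for doubt \cite{AJS,DSV,K}, but it says nothing about the blow-up rate at a singularity. We answer both questions in the negative.

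\begin{theorem}\label{thm1}
Let $1<s<n/2$, $s\notin\mathbb N$. There are $\beta\in(2,4)$, $c>0$ and a solution $u\in\mathcal L_s\cap C^\infty(B_1\setminus\{0\})$ of \eqref{pde} such that $u\ge c\min\{|X|,1\}^\beta$ on $\R^n$ and
\begin{equation}\label{osc}
\liminf_{X\to0}u(X)=0,\qquad \limsup_{X\to0}|X|^{\frac{n-2s}2}u(X)=+\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$, $0<s<1$ and $\epsilon>0$. There are $\beta\in(2,4)$, $c>0$ and a solution $u\in\mathcal L_s\cap C^\infty(B_1\setminus\{0\})$ of \eqref{pde} such that $u\ge c|X|^\beta$ in $B_1$, $u\ge-\epsilon$ on $\R^n$, and \eqref{osc} holds.
\end{theorem}

Outside $\overline B_1$ these solutions have finitely many positive integrable poles. The case $n=1$ is not treated.

\begin{corollary}\label{cor}
The solutions above satisfy
\[
\min_{|X|=r}u\asymp r^\beta\quad(r\to0),\qquad \max_{|X|=r_i}u\ge c\,r_i^{-(n-2s+\beta)}
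\]
along a sequence $r_i\downarrow0$. Hence both statements in \eqref{cgs} fail, and $u$ has no representation of the form \eqref{int} in any ball about the origin. For $s>1$, $u$ is not superharmonic in any punctured neighborhood of the origin.
\end{corollary}

We outline the proof. Put
\[
\sigma=n-2s,\qquad a=\sigma/2,\qquad p=\frac{n+2s}{n-2s},\qquad G(X)=|X|^{-\sigma}.
\]
Positive poles $G$ are placed on a geometric sequence of regular polygons in a plane, and the quadratic Taylor polynomial at the origin is subtracted from each. The regular value and gradient of the total field must vanish at every pole, and the field must be positive on the plane. A quadratic term in the normal variables then makes it positive in a ball. The inner poles are replaced by bubbles, and finitely many outer polygons serve as free parameters. We take this array, the normal term, the one-sided inversion of the linearized balance equations and the use of Pohozaev identities to remove multipliers from \cite{WYY}, where $s=2$ and $\sigma$ is an integer.

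Three further ingredients are needed. First, $\sigma$ is now an arbitrary positive number, while \cite{WYY} handles $\sigma=1$, $\sigma=2$ and integers $\sigma\ge3$ by separate estimates. Lemma~\ref{theta} shows, for all $\sigma>0$ at once, that balance of the limiting lattice implies its positivity, and analytic continuation gives the nondegeneracy. Second, the subtracted polynomials have to be produced by exterior data. This is possible because $s\ne1$, and for $s>1$ it can be done with a positive function. Third, $G$ has no mean value property, and the bubbles have no first moment when $s\le1/2$. We therefore use an integral Pohozaev identity with a symmetrized kernel, and Schauder's theorem in place of a contraction.

Sections~\ref{s2} and~\ref{s3} concern the point configuration, Section~\ref{s4} the exterior data, and Section~\ref{s5} the gluing estimates. The theorems and the corollary are proved in Section~\ref{s6}. We let $\LL$ be the positive multiple of $(-\Delta)^s$ with $\LL G=\delta_0$, and we solve $\LL u=u^p$; a constant factor converts this to \eqref{pde}. We write $X=(x,z)\in\R^2\times\R^{n-2}$, with no $z$ if $n=2$, and identify $\{z=0\}$ with $\mathbb C$. The Taylor polynomial of degree two at $X=0$ is denoted by $T_2$.

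\section{Balanced polygons for a real exponent}\label{s2}

Let $N\ge4$ be even, $v_\nu=e^{2\pi\ii\nu/N}$, $0<t<1$ and $2<\beta<4$. Set $R_i=t^i$, $q_{i\nu}=R_iv_\nu$, $m_i=R_i^{\sigma+\beta}$ and
\begin{equation}\label{F}
F(X)=\sum_{i\in\Z}m_i\sum_{\nu=0}^{N-1}(1-T_2)G(X-q_{i\nu}).
\end{equation}
The $i$th term is even. It is $O(R_i^{\beta-4}|X|^4)$ if $R_i\ge2|X|$ and $O(R_i^{\beta-2}|X|^2)$ if $R_i\le|X|/2$. So the series converges, and $F(tX)=t^\beta F(X)$. Near $q_{i\nu}$ we put $F^\reg=F-m_iG(\cdot-q_{i\nu})$.

\begin{proposition}\label{conf}
Let $\sigma>0$ and $\max\{2,4-\sigma\}<\beta_1<4$. There are $N$, $t$ and $\beta\in(2,\beta_1)$ such that $F^\reg$ and $\nabla F^\reg$ vanish at every $q_{i\nu}$, and, for some $c>0$ and all large $\kappa$,
\begin{equation}\label{pos}
F(X)+\kappa|z|^2\ge c|X|^\beta\qquad(0<|X|\le1).
\end{equation}
\end{proposition}

\subsection{An inequality for theta functions}

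For $\lambda>0$ let
\[
\theta_2=\sum_{k\in\Z}e^{-\lambda(k+1/2)^2},\quad
\theta_3=\sum_{k\in\Z}e^{-\lambda k^2},\quad
\theta_4=\sum_{k\in\Z}(-1)^ke^{-\lambda k^2},\quad
\psi=\theta_3+2\lambda\theta_3'.
\]
For $\alpha\ge1$, $\Lambda_\alpha=\alpha\Z\times\Z$ and $Y\in\R^2\setminus\Lambda_\alpha$, define
\begin{align*}
D_\alpha(Y)&=\frac1{\Gamma(a)}\int_0^\infty\lambda^{a-1}\Bigl[1+\sum_{v\in\Lambda_\alpha}\bigl(e^{-\lambda|Y-v|^2}-e^{-\lambda|v|^2}\bigr)\Bigr]\dd\lambda,\\
g(\alpha)&=\frac1{\Gamma(a)}\int_0^\infty\lambda^{a-1}\bigl[\theta_3(\lambda)\psi(\alpha^2\lambda)-1\bigr]\dd\lambda .
\end{align*}
By Poisson summation the brackets are bounded as $\lambda\to0$, and they decay exponentially at infinity. Both integrals are therefore analytic in $\operatorname{Re}\sigma>0$. For $\sigma>2$,
\begin{equation}\label{sums}
D_\alpha(Y)=\sum_v|Y-v|^{-\sigma}-\sum_{v\ne0}|v|^{-\sigma},\qquad
g(\alpha)=\sum_{v\ne0}\partial_{v_1}\bigl(v_1|v|^{-\sigma}\bigr).
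\end{equation}

\begin{lemma}\label{theta}
For every $\sigma>0$ we have $g(1)<0$, $g(\alpha)>0$ for large $\alpha$, and
\[
\min D_\alpha=D_\alpha(\alpha/2,1/2)>-g(\alpha)\qquad(\alpha\ge1).
\]
\end{lemma}

\begin{proof}
Put $\lambda'=\pi^2/\lambda$, $\ell=-2\lambda\theta_3'/\theta_3>0$ and $\varrho=\theta_2/\theta_3$. Poisson summation and Jacobi's product formula \cite[Ch.~21]{WW} give
\[
\ell(\lambda)+\ell(\lambda')=1,\qquad
\varrho(\lambda)=\frac{\theta_4(\lambda')}{\theta_3(\lambda')}=\prod_{k\ge1}\Bigl(\frac{1-e^{-(2k-1)\lambda'}}{1+e^{-(2k-1)\lambda'}}\Bigr)^2 .
\]
Thus $\psi=\theta_3(1-\ell)>0$, and $\varrho$ decreases. We claim that
\begin{equation}\label{key}
\varrho(\lambda)^2>\ell(\lambda)\qquad(\lambda>0).
\end{equation}
If $\lambda\ge\pi$, then $\theta_3<1.09$ and $-2\lambda\theta_3'<4.01\lambda e^{-\lambda}$. Since $e^{\lambda/2}\ge e\lambda/2$, we get $\ell\theta_3^2<4.4\lambda e^{-\lambda}<4e^{-\lambda/2}<\theta_2^2$. If $\lambda\le\pi$, then $4\lambda'>8$, and
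\[
1-\varrho(\lambda)^2\le2(1-\varrho(\lambda))=\frac{8\sum_{k\ge1\text{ odd}}e^{-\lambda'k^2}}{\theta_3(\lambda')}
<\frac{4\lambda'\sum_{k\ge1}k^2e^{-\lambda'k^2}}{\theta_3(\lambda')}=1-\ell(\lambda).
\]
This proves \eqref{key}.

The product formula also shows that $\sum_ke^{-\lambda(k-y)^2}$ is smallest at $y=1/2$. So $D_\alpha$ is smallest at the center of a cell, as observed in \cite{WYY}. With $\tilde\lambda=\alpha^2\lambda\ge\lambda$,
\[
D_\alpha(\alpha/2,1/2)+g(\alpha)=\frac1{\Gamma(a)}\int_0^\infty\lambda^{a-1}\theta_3(\lambda)\theta_3(\tilde\lambda)\bigl[\varrho(\lambda)\varrho(\tilde\lambda)-\ell(\tilde\lambda)\bigr]\dd\lambda>0 .
\]

By \eqref{sums} and analytic continuation, $g(1)=4(1-a)\zeta(a)L(a,\chi_{-4})$, which is negative for all $a>0$. Finally,
\[
\Gamma(a)g(\alpha)=\int_0^\infty\lambda^{a-1}(\theta_3(\lambda)-1)\psi(\alpha^2\lambda)\dd\lambda+\alpha^{-\sigma}\int_0^\infty\lambda^{a-1}(\psi-1)\dd\lambda .
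\]
As $\alpha\to\infty$, the second term tends to zero and the first has a positive lower limit by Fatou's lemma.
\end{proof}

\subsection{From the lattice to the polygons}

For smooth $\phi$ on $\R^2$ with $\nabla^5\phi\in L^1$, let
\[
\Pi\phi(Y)=\alpha^{-1}\sum_{\xi\in\Lambda_\alpha^*\setminus\{0\}}\widehat\phi(\xi)e^{\ii\xi\cdot Y},
\]
where $\Lambda_\alpha^*=(2\pi/\alpha)\Z\times2\pi\Z$ and $\widehat\phi(\xi)$ is defined by five integrations by parts. Then $\|\Pi\phi\|_{C^1}\le C\|\nabla^5\phi\|_{L^1}$. If $\phi$ decays fast enough, then $\sum_v\phi(Y-v)=\alpha^{-1}\int\phi+\Pi\phi(Y)$. Fix a radial $\chi_0\in C_c^\infty(\{|Y|<1/4\})$ equal to one near $0$, and put $\phi_0=(1-\chi_0)|Y|^{-\sigma}$, $\phi_1=Y_1\phi_0$. Then
\begin{equation}\label{Pi}
D_\alpha(Y)=\sum_v\frac{\chi_0(Y-v)}{|Y-v|^{\sigma}}+\Pi\phi_0(Y)-\Pi\phi_0(0),\qquad g(\alpha)=\partial_1\Pi\phi_1(0).
\end{equation}
This follows from \eqref{sums} for large $\sigma$, and by analyticity for all $\sigma>0$.

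\begin{proof}[Proof of Proposition~\ref{conf}]
Fix $\alpha_1>1$ with $g(\alpha_1)>0$. Let $h=2\pi/N$ and $t=e^{-\alpha h}$. The estimates below are uniform in $\alpha\in[1,\alpha_1]$ and $\beta\in(2,\beta_1]$.

\emph{Step 1: an expansion.} Write $x=e^{y_1+\ii y_2}$, with $y$ on the cylinder $\R\times(\R/2\pi\Z)$. Near $x=0$,
\[
|x-1|^{-\sigma}=1+a^2|x|^2+P(x)+O(|x|^4),
\]
where $P$ is a cubic polynomial containing only the angular modes $\pm1,\pm2,\pm3$. These modes sum to zero over a polygon. Take a radial $\chi_1\in C_c^\infty(\R^2)$ equal to one near $x=0$, and put
\[
\Phi_0(y)=|x|^{-\beta}|x-1|^{-\sigma},\qquad \Phi(y)=\Phi_0(y)-|x|^{-\beta}\bigl(1+a^2|x|^2+\chi_1P\bigr).
\]
Then $\Psi(y):=|x|^{-\beta}F(x,0)=\sum_v\Phi(y-v)$, where $v$ runs over the image of $h\Lambda_\alpha$ in the cylinder.

Split $\Phi=\chi_2\Phi_0+\Phi_1$, where $0\le\chi_2\in C_c^\infty(\{|y|<1\})$ equals one near $y=0$. The function $\Phi_1$ is smooth. It is $O(e^{(4-\beta)y_1})$ at $-\infty$ and $-a^2e^{-(\beta-2)y_1}+O(e^{-2y_1})$ at $+\infty$, with corresponding bounds on its derivatives. Hence all its derivatives of positive order are bounded in $L^1$, uniformly as $\beta\downarrow2$. Poisson summation gives, for every $k$,
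\begin{equation}\label{smooth}
\sum_v\Phi_1(y-v)=\frac1{\alpha h^2}\int\Phi_1+O(h^k)\quad\text{in }C^1 .
\end{equation}
Next, $|x-1|^2=2e^{y_1}(\cosh y_1-\cos y_2)$, so
\[
\Phi_0=|y|^{-\sigma}\bigl(1-(\beta+a)y_1+O(|y|^2)\bigr),
\]
and this may be differentiated. The function $\phi^h(Y)=(1-\chi_0(Y))h^\sigma(\chi_2\Phi_0)(hY)$ therefore satisfies
\[
\bigl|\nabla^5\bigl(\phi^h-\phi_0+h(\beta+a)\phi_1\bigr)\bigr|\le Ch^2(1+|Y|)^{-\sigma-3}.
\]
Consequently there is a number $c_h$, independent of $Y$, such that
\begin{equation}\label{exp}
\begin{split}
h^\sigma\Psi(hY)={}&c_h+\sum_{v\in\Lambda_\alpha}\chi_0(Y-v)\,h^\sigma\Phi_0(h(Y-v))\\
&+\Pi\phi_0(Y)-h(\beta+a)\Pi\phi_1(Y)+O(h^2),
\end{split}
\end{equation}
with the error measured in $C^1$.

\emph{Step 2: balance.} Let $V$ and $W$ be the value and the $y_1$-derivative of $\Psi-\Phi_0$ at $y=0$. By symmetry and scaling, all the balance conditions reduce to $V=W=0$. Since $\Pi\phi_0$ is even, \eqref{Pi} and \eqref{exp} give
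\begin{equation}\label{W}
h^\sigma W=-(\beta+a)g(\alpha)+O(h).
\end{equation}
So for large $N$ we have $W>0$ at $\alpha=1$ and $W<0$ at $\alpha=\alpha_1$. By \eqref{smooth},
\[
\alpha h^2V=\alpha h^2\sum_{v\ne0}(\chi_2\Phi_0)(v)+\int\Phi_1+O(h).
\]
For fixed $N$, this tends to $-\infty$ as $\beta\downarrow2$. For $\beta=\beta_1$, its lower limit as $N\to\infty$ is at least $\int\Phi$, uniformly in $\alpha$. If $\sigma\ge2$, then $\int\Phi=+\infty$. If $\sigma<2$, then $\int\Phi$ is the analytic continuation in $\beta$ of $\int_{\R^2}|x-1|^{-\sigma}|x|^{-\beta-2}\dd x$ from $-\sigma<\beta<0$, as one sees by splitting the integrals at $|x|=1$. The Riesz composition formula \cite[Ch.~I]{L} yields
\[
\int\Phi=\pi\,\frac{\Gamma(1-a)\,\Gamma(-\beta/2)\,\Gamma(a+\beta/2)}{\Gamma(a)\,\Gamma(1+\beta/2)\,\Gamma(1-a-\beta/2)} .
\]
For $4-\sigma<\beta<4$ the two negative arguments lie in $(-2,-1)$, so $\int\Phi>0$. In both cases $V>0$ at $\beta=\beta_1$ for large $N$. The Poincar\'e--Miranda theorem gives $(\alpha,\beta)$ with $V=W=0$.

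\emph{Step 3: positivity.} At this point $g(\alpha)=O(h)$ by \eqref{W}. Lemma~\ref{theta} and \eqref{Pi} give $D_\alpha(Y)\ge c\,(1+\operatorname{dist}(Y,\Lambda_\alpha)^{-\sigma})$, with $c>0$ independent of large $N$. Since $V=0$, we have $c_h=-\Pi\phi_0(0)+O(h)$. Thus \eqref{exp} reads $h^\sigma\Psi(hY)=(1+O(h))D_\alpha(Y)$. Fix a large $N$. Then $F$ is lower semicontinuous on $\{t\le|X|\le1\}$ and positive on its intersection with $\{z=0\}$. Hence $F+\kappa|z|^2\ge c$ on this annulus for large $\kappa$. As $\beta>2$, scaling gives \eqref{pos}.
\end{proof}

\section{The linearized balance equations}\label{s3}

We first fix the exponents. Choose $0<\tau<\min\{1,2s,\sigma\}$ and $\beta_1\in(\max\{2,4-\sigma\},4)$ with
\begin{equation}\label{choice}
2(\beta_1-2)<\tau(1+4/\sigma),\qquad \beta_1<p+s+1 .
\end{equation}
This is clearly possible if $\sigma\ge2$. If $\sigma<2$, then $2-\sigma\le2s$ and $p>1+2s$. It follows that $2(2-\sigma)<\min\{1,2s,\sigma\}(1+4/\sigma)$ and $4-\sigma<p+s+1$, so it is again possible. Fix $N,t,\beta$ from Proposition~\ref{conf}. For all small $\gamma>0$,
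\begin{equation}\label{gamma}
\beta+\gamma<4,\qquad 2\beta-2+\gamma\le\min\{2+\tau(1+4/\sigma),\ 2p+2s\}.
\end{equation}

For a small bounded sequence $\vartheta_i=(\eta_i,b_i)\in\R^2$, let $F_\vartheta$ be the field \eqref{F} with masses $m_i=e^{\eta_i}R_i^{\sigma+\beta}$ and poles $q_{i\nu}=e^{b_i}R_iv_\nu$. Define
\[
\mathcal F_i(\vartheta)=R_i^{-\beta}\bigl(F_\vartheta^\reg(q_{i0}),\ q_{i0}\cdot\nabla F_\vartheta^\reg(q_{i0})\bigr).
\]
Then $\mathcal F(0)=0$ and $\mathcal F_i=\sum_k\mathcal K_k(\vartheta_i,\vartheta_{i+k})$, where
\begin{equation}\label{Kk}
\|\mathcal K_k\|_{C^2}\le Ct^{(\beta-2)k}\quad(k\ge0),\qquad \|\mathcal K_k\|_{C^2}\le Ct^{(4-\beta)|k|}\quad(k<0).
\end{equation}
So $\mathcal A=D\mathcal F(0)$ is a convolution operator. For $2<\operatorname{Re}\beta'<4$ it maps the sequence $R_i^{\beta'-\beta}\vartheta_0$ to $R_i^{\beta'-\beta}\mathbf A(\beta')\vartheta_0$. The matrix $\mathbf A$ is holomorphic and has period $2\pi\ii/\log t$.

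\begin{lemma}\label{det}
The function $\det\mathbf A$ is not identically zero.
\end{lemma}

\begin{proof}
For $0<r<r'$ we have
\[
\sum_\nu|r-r'v_\nu|^{-\sigma}=\sum_\nu|r'-rv_\nu|^{-\sigma}=\sum_{k\ge0\text{ even}}C_k\,r^kr'^{-\sigma-k},
\]
where $C_k$ is the sum of the Gegenbauer values $C^{(a)}_k(\cos(2\pi\nu/N))$. The vertices $\pm1$ each contribute $\Gamma(\sigma+k)/(\Gamma(\sigma)k!)$. The others contribute $O(k^{a-1})$ by Darboux's formula \cite[Thm.~8.21.8]{Sz}. Thus $C_k\sim2k^{\sigma-1}/\Gamma(\sigma)$.

Put $\mathsf b(\lambda)=t^\lambda/(1-t^\lambda)$. Summing the geometric series over the shells gives
\begin{align*}
\mathbf A(\beta')=\mathbf A_0&+\sum_{k\text{ even}}C_k\,\mathsf b(k-\beta')\binom1k\,(1,\,-\sigma-k)\\
&+\sum_{k\text{ even}}C_k\,\mathsf b(k+\sigma+\beta')\binom1{-\sigma-k}\,(1,\,k).
\end{align*}
In the first sum, the terms $k\ge4$ come from the outer shells. The terms $k=0,2$ come from the Taylor polynomials of the remaining shells. The second sum comes from the inner poles. The constant matrix $\mathbf A_0$ accounts for the other poles of the same shell and for the motion of the observation point.

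This formula continues $\mathbf A$ meromorphically to $\mathbb C$. Let $\beta'\to+\infty$ through odd integers. Then $\mathsf b(k-\beta')=-\one_{k<\beta'}+O(t^{|k-\beta'|})$, and the second sum tends to zero. The entries, indexed by $j,l\in\{0,1\}$, satisfy
\[
\mathbf A_{jl}(\beta')\sim\frac{(-1)^{l+1}\beta'^{\,\sigma+j+l}}{\Gamma(\sigma)(\sigma+j+l)} .
\]
Since $\sigma(\sigma+2)\ne(\sigma+1)^2$, the determinant is nonzero for large odd $\beta'$.
\end{proof}

Fix $\gamma>0$ satisfying \eqref{gamma} such that $\det\mathbf A$ has no zero on $\operatorname{Re}\beta'=\beta+\gamma$. For an integer $I$, put
\[
\|\vartheta\|=\sup_it^{-\gamma(i-I)}|\vartheta_i|,
\]
and let $P_j$ be the projection onto the indices $i\ge j$. The next argument is the one in \cite[\S3]{WYY}, for a different norm.

\begin{proposition}\label{inv}
There is $J\ge1$ and, for each $I$, a linear map $\mathcal R$ from sequences supported in $\{i\ge I\}$ to sequences supported in $\{i\ge I-J\}$, with $P_I\mathcal A\mathcal R=\mathrm{Id}$. Its norm is independent of $I$, and on bounded sets it is continuous for coordinatewise convergence. Moreover, for small $\vartheta=P_{I-J}\vartheta$,
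\begin{equation}\label{quad}
\|P_I(\mathcal F(\vartheta)-\mathcal A\vartheta)\|\le C\|\vartheta\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The matrix $\mathbf A^{-1}$ is periodic and holomorphic near the line $\operatorname{Re}\beta'=\beta+\gamma$. Its Fourier coefficients define a real convolution inverse $(\mathcal B\vartheta)_i=\sum_k\mathbf B_k\vartheta_{i-k}$ of $\mathcal A$, with $\sum_kt^{-\gamma k}|\mathbf B_k|<\infty$. The operator $U=P_I\mathcal A(1-P_{I-J})\mathcal BP_I$ has norm at most $C\sum_{k<-J}t^{-\gamma k}|\mathbf B_k|$, which is less than $1/2$ for large $J$. Take $\mathcal R=P_{I-J}\mathcal BP_I(1-U)^{-1}$. Convolutions and projections have the stated continuity, and the Neumann series converges in norm. Finally, \eqref{quad} follows from \eqref{Kk}, $\beta+\gamma<4$ and $\sup_i|\vartheta_i|\le t^{-\gamma J}\|\vartheta\|$.
\end{proof}

\section{The exterior data}\label{s4}

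Call a function or measure \emph{invariant} if it is preserved by the dihedral group of the polygon and by $O(n-2)$. Invariant functions are even. The invariant polynomials of degree at most two form the space $\mathcal P$ spanned by $1,|x|^2,|z|^2$. Write $r_X=\min\{|X|,1\}$. The following lemma is a simple case of the density phenomenon of \cite{DSV}.

\begin{lemma}\label{lift}
If $s\ne1$, there is a linear map $E$ from $\mathcal P$ to invariant smooth functions, bounded with all their derivatives, such that $\LL EP=0$ in $B_1$ and $T_2EP=P$.
\end{lemma}

\begin{proof}
We seek $EP=G*\varphi$, where $\varphi\in C_c^\infty(\R^n\setminus\overline B_1)$ depends only on $|x|$ and $|z|$. It suffices that $G$, $\Delta_xG$ and $\Delta_zG$ be linearly independent, the last being omitted if $n=2$. The first has a different homogeneity from the others. With $\varpi=|x|^2/|X|^2$, the other two are $\sigma|X|^{-\sigma-2}$ times $(\sigma+2)\varpi-2$ and $(\sigma+2)(1-\varpi)-(n-2)$. For $n\ge3$ these are dependent only if $\sigma+2=n$, that is, $s=1$. For $n=2$ the first equals $\sigma\ne0$.
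\end{proof}

For an invariant signed measure $f$ on $\overline B_t$ with $\int|Y|^{-\sigma-2}\dd|f|<\infty$, define
\[
\mathcal Sf=G*f-E\Bigl(\int T_2G(\cdot-Y)\dd f(Y)\Bigr)=\int K(\cdot,Y)\dd f(Y),
\]
where the kernel $K$ is averaged in $Y$ over the symmetry group. Then $\LL\mathcal Sf=f$ in $B_1$. The difference between $\mathcal Sf$ and $\int(1-T_2)G(\cdot-Y)\dd f(Y)$ is smooth and $O(|X|^4)$. Taylor's formula and evenness give
\begin{equation}\label{K}
|X|^j|Y|^l|\nabla_X^j\nabla_Y^lK|\le C\begin{cases}|X|^4|Y|^{-\sigma-4},&|X|\le|Y|/2,\\ r_X^2\,|Y|^{-\sigma-2},&|X|\ge2|Y|,\end{cases}
\end{equation}
for $l\le1$ and $j\le2$, with $|X|\le1$ if $j>0$. For $|X|\asymp|Y|$, the kernel is the average of $G(X-Y)$ plus a smooth term for which the left side of \eqref{K} is $O(|Y|^{-\sigma})$.

Let $\mm_\vartheta=\sum_{i\ge1}\sum_\nu m_i\delta_{q_{i\nu}}$ and $\mm=\mm_0$.

\begin{proposition}\label{back}
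There are $\kappa$ satisfying \eqref{pos} and an invariant function $u^0=G*\mm+k$ with the following properties. The function $k$ is smooth and bounded, and $\LL k=0$ near the origin. The difference $u^0-F-\kappa|z|^2$ is smooth and $O(|X|^4)$ near the origin. If $s>1$, then $u^0\ge c\,r_X^\beta$ on $\R^n$.
\end{proposition}

\begin{proof}
For $s<1$, take $u^0=\mathcal S\mm+E(\kappa|z|^2)$. Let $s>1$, so that $n\ge3$. Choose a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline B_t$. Put
\[
v=\chi\,(F+\kappa|z|^2)+1-\chi\ \ge\ c\,r_X^\beta .
\]
Then $v-G*\mm$ is smooth and bounded with all derivatives, so $e=\LL(v-G*\mm)$ is smooth and invariant.

Suppose first that $1<s<2$. For even functions $\varphi$ that are bounded with all derivatives,
\[
\LL\varphi(0)=c'\int_{\R^n}(\varphi-T_2\varphi)|Y|^{-n-2s}\dd Y,
\]
where $c'$ has the sign of $\Gamma(-s)$ and is thus positive. Hence $\LL(1-\chi)(0)>0$ and $\LL(\chi|z|^2)(0)<0$. Adding a nonnegative multiple of $1-\chi$ or of $\chi|z|^2$ to $v$, we arrange that $e(0)=0$. This preserves the lower bound and at most increases $\kappa$.

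Now $|e|\le C|X|^j$ near the origin, with $j=2$ if $s<2$ and $j=0$ if $s>2$. In both cases $2s+j>4$. Let $e_\lambda=e\,\chi(\cdot/\lambda)$. The function $\mathcal Se_\lambda$ is smooth, and \eqref{K} gives
\[
|\mathcal Se_\lambda|\le C\min\bigl\{\lambda^{2s+j-4}|X|^4,\ \lambda^{2s+j-2}r_X^2\bigr\}\le C\lambda^{2s+j-\beta}r_X^\beta .
\]
For small $\lambda$, the function $u^0=v-\mathcal Se_\lambda$ has all the required properties.
\end{proof}

\section{Replacing the poles by bubbles}\label{s5}

\subsection{The ansatz}

Let $I>J+1$ be large and $\rho=t^{I-1/2}$. The \emph{caps} are the fixed balls $\Omega_{i\nu}=B(R_iv_\nu,4\delta R_i)$. We take $\delta$ so small that their doubles are disjoint and lie in the annuli $\{t^{i+1/2}<|X|<t^{i-1/2}\}$. Since $F_\vartheta^\reg=O(R_i^\beta)$ near the poles, we may also assume that
\begin{equation}\label{dom}
|F_\vartheta^\reg|\le\tfrac14m_i(5\delta R_i)^{-\sigma}\quad\text{on }\Omega_{i\nu}
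\end{equation}
for all small $\vartheta$. Let
\[
\Theta=\{\vartheta=P_{I-J}\vartheta:\ \|\vartheta\|\le\epsilon_0\},\qquad u^0_\vartheta=u^0+\mathcal S(\mm_\vartheta-\mm),
\]
with $\epsilon_0$ so small that each pole moves by less than $\delta R_i/2$. Near the origin,
\begin{equation}\label{u0}
u^0_\vartheta=F_\vartheta+\kappa|z|^2+O(|X|^4),
\end{equation}
with a uniformly smooth remainder. By \eqref{K}, $|u^0_\vartheta-u^0|\le C\epsilon_0r_X^\beta$ outside the caps with $i\ge I-J$. Inside these caps the pole dominates, by \eqref{dom}. Hence, for small $\epsilon_0$ and large $I$,
\begin{equation}\label{low}
u^0_\vartheta\ge c\,r_X^\beta\quad\text{on $\R^n$ if $s>1$, and on a fixed ball about $0$ if $s<1$.}
\end{equation}
In both cases $u^0_\vartheta\ge-C$ on $\R^n$. Here and below, constants are independent of $I$ and of the shell.

Let $Q(y)=A(1+|y|^2)^{-a}$ be the bubble with $Q=G*Q^p$, so that $\int Q^p=A$. For $i\ge I$ define $\mu_i$ by $A\mu_i^a=m_i$, and put
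\[
Q_{i\nu}(X)=\mu_i^{-a}Q\bigl((X-q_{i\nu})/\mu_i\bigr)=m_i\bigl(\mu_i^2+|X-q_{i\nu}|^2\bigr)^{-a}.
\]
Let $\mathcal W$ be the set of invariant measurable $w$ on $B_\rho$ with $|w|\le C_0|X|^2$, where $C_0$ is chosen later. For $(\vartheta,w)\in\Theta\times\mathcal W$ set
\begin{equation}\label{u}
v=w+\sum_{i\ge I,\,\nu}\one_{\Omega_{i\nu}}Q_{i\nu},\qquad f=\one_{B_\rho}v_+^p,\qquad
u=u^0_\vartheta+\mathcal S\Bigl(f-\sum_{i\ge I,\,\nu}m_i\delta_{q_{i\nu}}\Bigr).
\end{equation}
In $B_\rho$ the poles cancel, $u-G*f$ is smooth, and $\LL u=f$. We want $v=u$ there.

When working in one cap $\Omega=\Omega_{i\nu}$ with $i\ge I$, we drop the indices. We write $\widetilde Q=Q_{i\nu}$, $d=|X-q|$, $\varepsilon=\mu/R$ and $\omega=R^{\beta-2+\gamma}\le R^\gamma$. The concentric balls of radii $2\delta R$ and $\delta R$ are $\Omega'$ and $\Omega''$. Since $\varepsilon\asymp R^{1+\beta/a}\le R^{1+4/\sigma}$, \eqref{gamma} gives
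\begin{equation}\label{om}
R^2\varepsilon^\tau+R^{2p+2s}\le C\omega R^\beta,\qquad \varepsilon^\tau\le C\omega .
\end{equation}
We have $\widetilde Q^{p-1}\le C\mu^\tau(\mu+d)^{-2s-\tau}$ and $\widetilde Q^p\le Cm\mu^{2s}(\mu+d)^{-n-2s}$. As $\tau<\min\{1,2s,\sigma\}$, direct integration yields
\begin{equation}\label{bub}
\begin{gathered}
G*\widetilde Q^{p-1}\le C\Bigl(\frac\mu{\mu+d}\Bigr)^\tau,\qquad \int_\Omega\widetilde Q^{p-1}\le CR^\sigma\varepsilon^\tau,\\
\int\widetilde Q^p\min\{d/R,1\}\le Cm\varepsilon^\tau,\qquad G*(\one_{\Omega^c}\widetilde Q^p)\le CR^{2p+2s}.
\end{gathered}
\end{equation}
On $\Omega$ we have $|f-\widetilde Q^p|\le C(R^2\widetilde Q^{p-1}+R^{2p})$. Therefore, for Lipschitz $\varphi$,
\begin{gather}
\Bigl|\int_\Omega f\varphi-m\varphi(q)\Bigr|\le Cm\omega\bigl(\sup_\Omega|\varphi|+R\operatorname{Lip}_\Omega\varphi\bigr),\label{weak}\\
G*\bigl(\one_\Omega|f-\widetilde Q^p|\bigr)\le CR^2\Bigl(\frac\mu{\mu+d}\Bigr)^\tau+CR^{2p+2s}.\label{point}
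\end{gather}

\begin{lemma}\label{field}
Outside the caps with $i\ge I$,
\begin{equation}\label{out}
|u-u^0_\vartheta|\le C\,r_X^\beta\min\{|X|,\rho\}^\gamma .
\end{equation}
On such a cap, let $H=u-G*(\one_\Omega f)$. Then $H$ is smooth in $\Omega$, and
\begin{equation}\label{in}
R^j\bigl|\nabla^j(H-F_\vartheta^\reg-\kappa|z|^2)\bigr|\le CR^{\beta+\gamma}
\end{equation}
holds on $\Omega$ for $j=0$ and on $\Omega'$ for $j=1,2$.
\end{lemma}

\begin{proof}
Decompose the measure inside $\mathcal S$ in \eqref{u} according to the annuli. Outside the caps $f\le C|Y|^{2p}$, so this part of the $k$th annulus has mass at most $CR_k^{\sigma+\beta+\gamma}$. For the caps apply \eqref{weak} with $\varphi=K(X,\cdot)$. By \eqref{K}, the annuli with $R_k\ll|X|$ and $R_k\gg|X|$ contribute at most
\[
C\,r_X^2\sum_{k\ge I,\ R_k\ll|X|}R_k^{\beta+\gamma-2}+C|X|^4\sum_{k\ge I,\ R_k\gg|X|}R_k^{\beta+\gamma-4}.
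\]
This is bounded by the right side of \eqref{out}. In the boundedly many remaining annuli, the smooth part of $K$ is treated in the same way. For the part $G(X-Y)$, the source outside the caps contributes $O(|X|^{2p+2s})$. Moreover, \eqref{om}, \eqref{bub} and \eqref{point} give
\[
|G*(\one_\Omega f)-mG(\cdot-q)|\le C\omega R^\beta\quad\text{outside }\Omega .
\]
This proves \eqref{out}. On a cap, the same argument without its own term $G*(\one_\Omega f-m\delta_q)$, together with \eqref{u0}, gives \eqref{in} for $j=0$. All remaining sources are at distance at least $2\delta R$ from $\Omega'$. There we may differentiate the kernels and use \eqref{weak}.
\end{proof}

\subsection{The linear problem in one cap}

Let $Z_0=aQ+y\cdot\nabla Q$ and $Z_j=\partial_jQ$ for $1\le j\le n$. Fix a nonzero radial $0\le\chi_3\in C_c^\infty(B_1)$ and put $\Xi_j=\chi_3Q^{p-1}Z_j$. The matrix $\int\Xi_jZ_k$ is diagonal and positive.

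\begin{lemma}\label{lin}
If $D$ is a ball containing a sufficiently large ball about the origin and $\varphi\in L^\infty(D)$, there is a unique $(\widetilde w,c)\in L^\infty(D)\times\R^{n+1}$ with
\[
\widetilde w=G*\Bigl(\one_D\,pQ^{p-1}\widetilde w+\sum_jc_j\Xi_j\Bigr)+\varphi\quad\text{in }D,\qquad \int\Xi_j\widetilde w=0\quad(0\le j\le n).
\]
It satisfies $\|\widetilde w\|_\infty+|c|\le C\|\varphi\|_\infty$, with $C$ independent of $D$.
\end{lemma}

\begin{proof}
The operator $\mathcal Tw=G*(pQ^{p-1}w)$ is compact on $L^\infty(\R^n)$, because the image of the unit ball is equicontinuous and decays uniformly. If $w=\mathcal Tw$, iteration gives $|w|\le CQ$. Under stereographic projection, $\phi\mapsto Q^{-1}G*(Q^p\phi)$ acts on spherical harmonics of degree $l$ with eigenvalue
\[
\frac{\Gamma(n/2+s)\,\Gamma(l+n/2-s)}{\Gamma(n/2-s)\,\Gamma(l+n/2+s)};
\]
see \cite{B}, and \cite{DPS} for this argument when $s<1$. The eigenvalue decreases strictly in $l$ and equals $1/p$ at $l=1$. So the kernel of $1-\mathcal T$ is spanned by the $Z_j$.

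For $D=\R^n$ the system is Fredholm of index zero, with arbitrary data also in the last $n+1$ equations. If the data vanish, integration against $Q^{p-1}Z_k$ gives $c=0$, and then $\widetilde w=0$. The system is therefore invertible. Inserting $\one_D$ changes it by at most $p\|G*(\one_{D^c}Q^{p-1})\|_\infty$ in norm, which is small.
\end{proof}

We now define a new function $\widetilde w$ on $B_\rho$. Outside the caps, put $\widetilde w=u$. On a cap, let
\[
\mathcal N=\one_\Omega\bigl(f-\widetilde Q^p-p\widetilde Q^{p-1}w\bigr)-\one_{\Omega^c}\widetilde Q^p,
\]
and apply Lemma~\ref{lin} in the variable $y=(X-q)/\mu$ to solve
\begin{equation}\label{new}
\widetilde w=G*\bigl(\one_\Omega\,p\widetilde Q^{p-1}\widetilde w+\mathcal E\bigr)+H+G*\mathcal N,\qquad \mathcal E=\mu^{-2s}\sum_jc_j\Xi_j(y).
\end{equation}
By uniqueness, $\widetilde w$ is invariant, and in $\Omega_{i0}$ only $c_0$ and $c_1$ can be nonzero.

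By Lemma~\ref{field}, for large $I$ we have $|u|\le C_1|X|^2$ off the caps and $|H|\le C_1R^2$ on them, with $C_1$ independent of $C_0$. For every $\lambda>0$,
\[
|f-\widetilde Q^p-p\widetilde Q^{p-1}w|\le\lambda\widetilde Q^{p-1}|w|+C_\lambda|w|^p\quad\text{on }\Omega.
\]
Thus \eqref{bub} and Lemma~\ref{lin} give
\[
|\widetilde w|+|c|\le C_2\bigl(C_1+\lambda C_0+o(1)\bigr)R^2\qquad(I\to\infty),
\]
with $C_2$ independent of $C_0$ and $\lambda$. Choose $\lambda$ small, then $C_0$ large, then $I$ large. We obtain
\begin{equation}\label{self}
\widetilde w\in\mathcal W,\qquad |c|\le CR^2,\qquad |\mathcal E|\le CR^2\widetilde Q^{p-1},\qquad \int|\mathcal E|\le Cm\omega .
\end{equation}

\subsection{The Pohozaev functionals}

Work in $\Omega=\Omega_{i0}$, and put $\widetilde f=\one_\Omega f+\mathcal E$. Let $\chi_*\in C_c^\infty(\Omega')$ be a fixed cutoff, rescaled to the cap, with $\chi_*=1$ on $\Omega''$. Set
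\[
\xi_0=\chi_*(X-q),\quad \lambda_0=a\chi_*,\qquad \xi_1=\chi_*q,\quad\lambda_1=0,\qquad \mathcal D_k=\xi_k\cdot\nabla+\lambda_k .
\]
We use a symmetrized kernel of the kind that appears in \cite{DFW}:
\[
\mathcal J_k(X,Y)=(\xi_k(X)-\xi_k(Y))\cdot\nabla G(X-Y)+(\lambda_k(X)+\lambda_k(Y))G(X-Y).
\]
For $k=0,1$ define
\[
\mathsf P_k=\int\widetilde f\,\mathcal D_kH+\frac12\iint\widetilde f(X)\widetilde f(Y)\mathcal J_k(X,Y)\dd X\dd Y-\int_\Omega\Bigl(\lambda_k-\frac{\operatorname{div}\xi_k}{p+1}\Bigr)v_+^{p+1},
\]
and let $\mathcal G_i=(mR^\beta)^{-1}(\mathsf P_0/a,\ \mathsf P_1)$.

\begin{lemma}\label{flux}
For $i\ge I$, we have $|\mathcal G_i-\mathcal F_i(\vartheta)|\le CR_i^\gamma$.
\end{lemma}

\begin{proof}
By \eqref{in}, $\sup|\mathcal D_kH|+R\operatorname{Lip}\mathcal D_kH\le CR^2$. So \eqref{weak} and \eqref{self} show that the first integral equals $m\mathcal D_kH(q)+O(m\omega R^2)$, and $\omega R^2=R^{\beta+\gamma}$. The term $\kappa|z|^2$ vanishes with its gradient at $q$. Hence \eqref{in} gives
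\[
\bigl(\mathcal D_0H(q)/a,\ \mathcal D_1H(q)\bigr)=R^\beta\mathcal F_i(\vartheta)+O(R^{\beta+\gamma}).
\]

We have $|\mathcal J_k|\le CG(X-Y)$. Since $\sigma=2a$, the kernel $\mathcal J_k$ vanishes on $\Omega''\times\Omega''$. Since $a=n/(p+1)$, the last integrand vanishes on $\Omega''$. On $\Omega\setminus\Omega''$ we have $|v|\le CR^2$, $|\widetilde f|\le CR^{2p}$ and $G*|\widetilde f|\le CR^2$. The last two terms of $\mathsf P_k$ are therefore $O(R^{n+2p+2})$, which is $O(mR^{\beta+\gamma})$ by \eqref{gamma}.
\end{proof}

\section{The fixed point and the behavior at the origin}\label{s6}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
\emph{Step 1: a fixed point.} Put $\widetilde\vartheta=-\mathcal R(\mathcal G-P_I\mathcal A\vartheta)$. By Proposition~\ref{inv} and Lemma~\ref{flux},
\[
\|\widetilde\vartheta\|\le C_3\epsilon_0^2+C\rho^\gamma,
\]
where $C_3$ is independent of $C_0$. We take $\epsilon_0<1/(2C_3)$ and then $I$ large. By \eqref{self}, the map $(\vartheta,w)\mapsto(\widetilde\vartheta,\widetilde w)$ sends the convex set $\Theta\times\mathcal W$ into itself.

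Give $\Theta$ the product topology and $\mathcal W$ the topology of $L^1(B_\rho)$. On compact subsets of $\overline B_\rho\setminus\{0\}$, the sources $f$ are uniformly bounded. Along a convergent sequence they therefore converge locally in every $L^l$, $l<\infty$. The sums in Lemma~\ref{field} converge uniformly, and the linear problem in each cap depends continuously on $(q,\mu)$. So $\widetilde w$ and each $\mathcal G_i$ depend continuously on $(\vartheta,w)$, and by Proposition~\ref{inv} the map is continuous. Riesz potentials of bounded functions are equicontinuous. Thus the functions $\widetilde w$ are locally equicontinuous away from the origin and the boundaries of the caps, and the image of the map is precompact.

The Schauder--Tychonoff theorem gives a fixed point. Applying $P_I\mathcal A$ to $\vartheta=\widetilde\vartheta$ shows that $\mathcal G=0$. Off the caps $v=u$. On each cap, \eqref{new} becomes
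\begin{equation}\label{fix}
v=G*\widetilde f+H=u+G*\mathcal E .
\end{equation}

\emph{Step 2: positivity.} On a cap, \eqref{fix} can be written as
\[
v=\widetilde Q+H+G*\bigl(\one_\Omega(f-\widetilde Q^p)+\mathcal E-\one_{\Omega^c}\widetilde Q^p\bigr).
\]
Here $\widetilde Q\ge m(5\delta R)^{-\sigma}$. Since $\tau<\sigma$, we also have
\[
R^2\Bigl(\frac\mu{\mu+d}\Bigr)^\tau\le CR^{2-\beta}\varepsilon^\tau\widetilde Q\le C\omega\widetilde Q .
\]
By \eqref{dom}, \eqref{bub}, \eqref{point}, \eqref{in} and \eqref{self},
\begin{equation}\label{cap}
v\ge\widetilde Q-|F^\reg_\vartheta|-CR^\gamma\widetilde Q\ge\tfrac12\widetilde Q\quad\text{on }\Omega .
\end{equation}
In particular $f=v^p$ there. Convolution with $G$ gains $2s$ derivatives locally, so bootstrapping in \eqref{fix} shows that $v$ is smooth in $\Omega$.

\emph{Step 3: the multipliers vanish.} Symmetrization in $X$ and $Y$ gives
\[
\int\widetilde f\,\mathcal D_k(G*\widetilde f)=\frac12\iint\widetilde f(X)\widetilde f(Y)\mathcal J_k(X,Y)\dd X\dd Y .
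\]
To justify this, replace $G$ by $(|X|^2+\lambda^2)^{-a}$ and let $\lambda\to0$. The limit exists because $\widetilde f$ is bounded, is smooth near the support of $\chi_*$, and the regularized kernels $\mathcal J_k$ are dominated by $CG$. Integration by parts gives
\[
\int v^p\mathcal D_kv=\int\Bigl(\lambda_k-\frac{\operatorname{div}\xi_k}{p+1}\Bigr)v^{p+1}.
\]
Together with \eqref{fix}, these identities yield $\int\mathcal E\,\mathcal D_kv=\mathsf P_k=0$.

On the support of $\mathcal E$ we have $\mathcal D_0\widetilde Q=\mu^{-a}Z_0(y)$ and $\mathcal D_1\widetilde Q=|q|\mu^{-a-1}Z_1(y)$. Write $v=\widetilde Q+w$ and move the derivative from $w$ to $\Xi_j$. After division by $\mu^a$ and $|q|\mu^{a-1}$, respectively, the two equations become
\[
c_k\int\Xi_kZ_k=O\bigl(\mu^aR^2|c|\bigr),\qquad k=0,1 .
\]
Hence $c=0$ in every cap when $I$ is large.

\emph{Step 4: conclusion.} Now $v=u$ in $B_\rho$. By \eqref{low}, \eqref{out} and \eqref{cap}, $u\ge c\,r_X^\beta$ on $\R^n$ if $s>1$. If $s<1$, this bound holds in $B_\rho$, and $u\ge-C$ on $\R^n$ with $C$ independent of $I$. So $\LL u=u^p$ in $B_\rho$. Since $u$ is positive and locally bounded in $B_\rho\setminus\{0\}$, it is smooth there. It belongs to $\mathcal L_s$, being the sum of a bounded function and the potential of a finite measure with compact support.

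The planar ray with argument $\pi/N$ misses all the caps. On it $z=0$ and $|F_\vartheta|\le C|X|^\beta$. Thus \eqref{u0}, \eqref{out} and \eqref{cap} give
\begin{equation}\label{end}
u(re^{\ii\pi/N},0)\le Cr^\beta\quad(r<\rho),\qquad u(q_{i\nu})\ge\tfrac12A\mu_i^{-a}\ge cR_i^{-\sigma-\beta}\quad(i\ge I).
\end{equation}
This implies \eqref{osc}. A fixed positive multiple of $\rho^au(\rho X)$ solves \eqref{pde} in $B_1\setminus\{0\}$ and has the stated lower bounds. For $s<1$ it is at least $-C\rho^a$ on $\R^n$, which exceeds $-\epsilon$ for large $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The estimates for the minimum and the maximum follow from $u\ge c|X|^\beta$ and \eqref{end}, with $r_i=|q_{i0}|/\rho$. The ratio of the maximum to the minimum on $|X|=r_i$ tends to infinity, so both parts of \eqref{cgs} fail. A representation of the form \eqref{int} in a smaller ball would imply \eqref{cgs}, by \cite{JX} and scaling. Finally, if $s>1$ then $n\ge3$, and a positive superharmonic function in a punctured ball has a positive lower limit at the center. This is excluded by \eqref{osc}.
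\end{proof}

\end{document}
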